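\documentclass[12pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{On the maximum covering number of a family that is locally a star}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h(r)$ be the largest covering number of a family of $r$-sets in which every subfamily on at most $3r-3$ points has a common element.
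In 1991 Erd\H{o}s, Hajnal and Tuza posed the problem of determining $h(r)$ and showed that it lies between $\frac{3}{16}r$ and $\frac15 r$, up to rounding.
We prove that their upper bound is not asymptotically sharp: $h(r)\le\left(\frac15-c\right)r$ for some $c>0$ and all large $r$.
\end{abstract}

\section{Introduction}
\label{sec:1}

Let $r\ge 3$ be an integer and let $\F$ be a finite family of $r$-element sets.
A set meeting all members of $\F$ is a \emph{transversal}, and the \emph{covering number} $\tau(\F)$ is the smallest size of a transversal.
Thus $\tau(\F)>t$ means that every set of at most $t$ points is disjoint from some member of $\F$.
A family whose members have a common element is a \emph{star}.

We call $\F$ a \emph{local star} if every subfamily $\F'\subset\F$ with $\left|\bigcup\F'\right|\le 3r-3$ is a star, and we put
$$
h(r):=\max\{\tau(\F)\colon \F \text{ is a local star consisting of $r$-sets}\}.
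$$
The number $3r-3$ is the largest possible size of the union of three pairwise intersecting $r$-sets.
The following bounds come from the study by Erd\H{o}s, Hajnal and Tuza of local conditions that force a small transversal.

\begin{theorem}[\cite{EHT}]
\label{th:EHT}
For $r\ge3$,
\begin{equation}
\label{eq:EHT}
\left\lfloor \frac{3r}{16}+\frac78\right\rfloor\le h(r)\le\left\lceil\frac r5\right\rceil .
\end{equation}
\end{theorem}

The problem of determining $h(r)$ is No.~616 in the collection of Erd\H{o}s problems \cite{B}.
To our knowledge, neither of the constants $\frac3{16}$ and $\frac15$ has been improved so far.

Our main result shows that $\frac15$ is not the right constant.

\begin{theorem}
\label{th:main}
There exist $c>0$ and $r_0$ such that for every $r\ge r_0$,
\begin{equation}
\label{eq:main}
h(r)\le\left(\frac15-c\right)r .
\end{equation}
\end{theorem}

This does not solve the problem completely.
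We give no numerical value for $c$, and we cannot decide whether $\frac3{16}$ is sharp.

The proof is guided by the family behind the lower bound, so let us describe it.
Fix a set $S$ with $|S|=3t+1$.
For each $t$-subset $T\subset S$ take a set $P_T$ of $r-2t-1$ new points, different sets $P_T$ being disjoint, and define
$$
\A(r,t):=\left\{(S\setminus T)\cup P_T\colon T\in\binom St\right\}.
$$

\begin{proposition}
\label{prop:A}
If $t\ge1$ and $3r\ge16t+2$ then $\A(r,t)$ is a local star with covering number $t+1$.
\end{proposition}

\begin{proof}
In a transversal, a point of $P_T$ can be replaced by a point of $S\setminus T$. Hence the covering number is $t+1$.

Put $p=r-2t-1$, so that $p\ge3t+\frac{t-1}3$ and $3r-2=6t+1+3p$.
If $m$ distinct members have no common element, then the corresponding sets $T_1,\dots,T_m$ cover $S$, and so $m\ge4$.
For $m\ge5$ the union of these members has at least $2t+1+5p\ge3r-2$ points.
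For $m=4$ let $w=|T_1\cap\dots\cap T_4|$.
Then $w+4(t-w)\ge3t+1$, i.e., $w\le\frac{t-1}{3}$.
The union has $3t+1-w+4p\ge3r-2$ points.
\end{proof}

The gap in \eqref{eq:EHT} is caused by the term $w$: four members can all miss a large part of $S$.
In a general local star there is no set $S$ to begin with.
We show that if the covering number is close to $r/5$, then such a set must exist.

The same method gives a stability result for $3$-wise intersecting families, that is, families in which any three members, not necessarily distinct, have a common element.
It is well known that a $3$-wise intersecting family of $k$-sets has covering number at most $\frac{k+1}2$.
For $k=2t+1$ equality holds for the family of all $k$-subsets of a $(3t+1)$-set.

\begin{theorem}
\label{th:stab}
For every $\varepsilon>0$ there is $\delta>0$ with the following property.
Suppose that $k\ge1/\delta$ and $\G$ is a $3$-wise intersecting family of $k$-sets with $\tau(\G)\ge\left(\frac12-\delta\right)k$.
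Then there is a set $S$ such that $|S|\le\left(\frac32+\varepsilon\right)k$ and $|G\setminus S|\le\varepsilon k$ for all $G\in\G$.
\end{theorem}

Section \ref{sec:2} contains some simple inequalities, the main lemma (Lemma \ref{lem:main}) and the proof of Theorem \ref{th:stab}.
Theorem \ref{th:main} is proved in Section \ref{sec:3}, and Section \ref{sec:4} discusses what remains open.

\section{Preliminaries and the main lemma}
\label{sec:2}

\begin{observation}
\label{obs:basic}
Let $\F$ be a local star.
\begin{itemize}
\item[(i)] $\F$ is $3$-wise intersecting. Consequently $|A\cap B|\ge\tau(\F)$ for all $A,B\in\F$.
\item[(ii)] If $A,B,C,D\in\F$ have no common element then
\begin{equation}
\label{eq:four}
|A\cap B|+|C\cap(A\cup B)|+|D\cap(A\cup B)|+|(C\cap D)\setminus(A\cup B)|\le r+2 .
\end{equation}
\end{itemize}
\end{observation}

\begin{proof}
Two members span at most $2r\le3r-3$ points, so they intersect.
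Three pairwise intersecting members without a common element would span at most $3r-3$ points, which is forbidden.
Hence every $A\cap B$ is a transversal, proving (i).
The left hand side of \eqref{eq:four} equals $4r-|A\cup B\cup C\cup D|$, and this union has at least $3r-2$ points.
\end{proof}

The next lemma is a version of the upper bound in Theorem \ref{th:EHT} that keeps track of the smallest intersection.
Together with $|A\cap B|\ge s+1$ it gives $r\ge5s+1$.

\begin{lemma}
\label{lem:greedy}
Let $s\ge5$ be an integer and $r\le5.3s$. If $\F$ is a local star with $\tau(\F)>s$, then there are $A,B\in\F$ with
\begin{equation}
\label{eq:greedy}
3|A\cap B|+2s\le r+2 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $A,B\in\F$ minimizing $\mu=|A\cap B|$, and put $j=\lceil\mu/s\rceil$. Since $\mu>s$, we have $j\ge2$.
Cover $A\cap B$ by $j$ of its $s$-subsets, and let $C_i\in\F$ be disjoint from the $i$-th one.
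By the minimality of $\mu$,
$$
|C_i\cap(A\cup B)|\ge2\mu-(\mu-s)=\mu+s .
$$
The sets $A,B,C_1,\dots,C_j$ have no common element. Therefore $3r-2\le2r-\mu+j(r-\mu-s)$, that is,
$$
(j+1)\mu+js\le(j-1)r+2 .
$$
For $j=2$ this is \eqref{eq:greedy}.
For $j\ge3$, using $\mu>(j-1)s$ and $r\le5.3s$, we get $(j^2-4.3j+4.3)s<2$.
This is impossible, since the left hand side is at least $0.4s\ge2$.
\end{proof}

Both theorems are proved by considering a sequence of counterexamples, and we use the following conventions.
A sequence of integers $t=t_n\to\infty$ is fixed, and $o(t)$, $O(t)$ refer to $n\to\infty$.
A \emph{set} means a sequence of sets of size $O(t)$, one for each $n$.
Likewise, a \emph{member} of a family means a sequence of members, one from the $n$-th family for each $n$.
We suppress the index $n$ and ignore finitely many of its values.
We write
$$
X\preceq Y\ \text{ if }\ |X\setminus Y|=o(t),\qquad X\approx Y\ \text{ if }\ |X\sd Y|=o(t).
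$$
If $|K|=2t+o(t)$, then a subset of $K$ of size $t+o(t)$ is called a \emph{half} of~$K$.

Let us say that a non-empty class $\K$ of sets is \emph{closed} if
\begin{itemize}
\itemsep=-1pt
\item[(a)] $|K|=2t+o(t)$ for all $K\in\K$, and $L\approx K\in\K$ implies $L\in\K$;
\item[(b)] $|K\cap L|\ge t-o(t)$ for all $K,L\in\K$;
\item[(c)] for every $K\in\K$ and every half $Y$ of $K$ there is $L\in\K$ with $K\cap L\approx Y$.
\end{itemize}
For example, the sets that almost coincide with a $2t$-subset of a fixed $3t$-set form a closed class.
Our main lemma says that there are no other examples.

\begin{lemma}
\label{lem:main}
Suppose that $\K$ is a closed class. Then there is a set $S$ of size $3t+o(t)$ such that
\begin{itemize}
\itemsep=-1pt
\item[{\rm (i)}] $K\preceq S$ for all $K\in\K$,
\item[{\rm (ii)}] $S\setminus T\in\K$ for every $T\subset S$ of size $t+o(t)$.
\end{itemize}
\end{lemma}

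\begin{proof}
Let $K\in\K$ and let $Y$ be a half of $K$.
By (c) there are $L,L'\in\K$ with $K\cap L\approx Y$ and $K\cap L'\approx K\setminus Y$.
Both $L\setminus K$ and $L'\setminus K$ have size $t+o(t)$, and $|L\cap L'\cap K|=o(t)$.
Thus (b) gives $L\setminus K\approx L'\setminus K$.
Consequently there is a set $X=X(K,Y)$ of size $t+o(t)$, disjoint from $K$, such that
$$
X\cup Y\in\K\quad\text{ and }\quad X\cup(K\setminus Y)\in\K .
$$
We choose the same set $X$ for $Y$ and for $K\setminus Y$.
The point of the proof is that $X(K,Y)$ essentially does not depend on $Y$.

\begin{claim}
\label{cl:two}
Let $K,L\in\K$.
\begin{itemize}
\itemsep=-1pt
\item[{\rm (i)}] There is a half $Y$ of $K$ with $K\setminus L\preceq Y$. For every such half, $L\setminus K\preceq X(K,Y)$.
\item[{\rm (ii)}] There is $M\in\K$ with $K\sd L\preceq M$.
\end{itemize}
\end{claim}

\begin{proof}
The half exists because $|K\setminus L|\le t+o(t)$ by (b).
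Put $X=X(K,Y)$.
We have $|Y\setminus L|=|K\setminus L|+o(t)=|L\setminus K|+o(t)$. Applying (b) to $X\cup Y$ and $L$ yields
$$
t-o(t)\le|X\cap L|+|Y\cap L|=|X\cap L|+t-|L\setminus K|+o(t).
$$
As $X\cap L\subset L\setminus K$, this proves (i). For (ii) take $M=X\cup Y$.
\end{proof}

\begin{claim}
\label{cl:three}
Let $Y,Y',Y''$ be halves of $K\in\K$, and let $X=X(K,Y)$, $X'=X(K,Y')$, $X''=X(K,Y'')$.
\begin{itemize}
\itemsep=-1pt
\item[{\rm (i)}] $|X\setminus X'|\le|Y\setminus Y'|+o(t)$.
\item[{\rm (ii)}] If $Y\sd Y'$ is contained in $Y''$ or in $K\setminus Y''$, then $X\sd X'\preceq X''$.
\end{itemize}
\end{claim}

\begin{proof}
Consider the sets $X\cup Y$ and $X'\cup(K\setminus Y')$ of $\K$.
Their intersection is $(X\cap X')\cup(Y\setminus Y')$, so (i) follows from (b).

Their symmetric difference is $(X\sd X')\cup\bigl(K\setminus(Y\sd Y')\bigr)$.
By Claim \ref{cl:two}(ii) there is $M\in\K$ with $X\sd X'\preceq M\setminus K$ and $K\setminus M\preceq Y\sd Y'$.
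Now apply Claim \ref{cl:two}(i) to $K$ and $M$, with whichever of the halves $Y''$, $K\setminus Y''$ contains $Y\sd Y'$.
It gives $M\setminus K\preceq X''$.
\end{proof}

\begin{claim}
\label{cl:const}
$X(K,Y)\approx X(K,Y')$ for any two halves $Y,Y'$ of $K\in\K$.
\end{claim}

\begin{proof}
Fix an integer $m\ge2$.
Order $K$ so that $Y\cap Y'$ comes first, then $Y\setminus Y'$, then $Y'\setminus Y$, and then the remaining points.
Cut $K$ into $2m$ consecutive blocks of size $t/m+o(t)$.
Below, $I,J,H$ denote $m$-subsets of $[2m]=\{1,\dots,2m\}$, and $I-a+b$ stands for $(I\setminus\{a\})\cup\{b\}$.
Let $Y_I$ be the union of the blocks indexed by $I$, and put $X_I=X(K,Y_I)$.

There is a bounded number of triples $I,J,H$.
Hence, by Claim \ref{cl:three}(ii), there is a set $Q$ of size $o(t)$ such that every point $x\notin Q$ obeys the following rule:
\begin{equation}
\label{eq:rule}
\text{if $I\sd J=\{a,b\}$, \ $x\in X_I\sd X_J$ and $|H\cap\{a,b\}|\ne1$, \ then $x\in X_H$.}
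\end{equation}

Take a point $x\notin Q$ that belongs to some but not all of the sets $X_I$.
Any two $m$-sets are connected by exchanges of single elements.
So there are $I$, $a\in I$ and $b\notin I$ such that $x\notin X_I$ and $x\in X_{I-a+b}$.
Keep this $I$ fixed, and call a pair $(a,b)$ with $a\in I$, $b\notin I$ \emph{good} if $x\in X_{I-a+b}$.

Suppose that $(a,b)$ is good.
For $a'\in I\setminus\{a\}$ the set $I-a'+b$ contains both $a$ and $b$, so $(a',b)$ is good by \eqref{eq:rule}.
For $b'\notin I\cup\{b\}$ the set $I-a+b'$ contains neither $a$ nor $b$, so $(a,b')$ is good as well.
It follows that all pairs are good.

If $H$ differs from $I$ and from $[2m]\setminus I$, then $|H\cap\{a,b\}|\ne1$ for some $a\in I$, $b\notin I$, and \eqref{eq:rule} gives $x\in X_H$.
We have shown that a point outside $Q$ which lies in some $X_H$ is missing from $X_I$ for at most one pair of complementary index sets.

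Put $I_0=[m]$ and $J_0=I_0-m+(m+1)$. These two sets are neither equal nor complementary.
Therefore $X_H\setminus X_{I_0}\subset Q\cup(X_{J_0}\setminus X_{I_0})$, and Claim \ref{cl:three}(i) yields
\begin{equation}
\label{eq:small}
|X_H\setminus X_{I_0}|\le t/m+o(t)\quad\text{ for all } H .
\end{equation}

By the choice of the order, $Y\approx Y_{I_0}$, and so $X(K,Y)\approx X_{I_0}$.
Let $j$ be the smaller of $m$ and $\lfloor m|Y\cap Y'|/t\rfloor$, and let $H=\{1,\dots,j\}\cup\{m+1,\dots,2m-j\}$.
Then $|Y'\setminus Y_H|\le t/m+o(t)$.
The set $H$ may depend on $n$, but it has a bounded number of possible values, and Claim \ref{cl:three}(i) and \eqref{eq:small} hold for each of them.
Hence
$$
|X(K,Y')\setminus X(K,Y)|\le2t/m+o(t).
$$
Since $m$ is arbitrary and both sets have size $t+o(t)$, the claim follows.
\end{proof}

Now fix $K_0\in\K$ and a half $Y_0$ of $K_0$. Put $X_0=X(K_0,Y_0)$ and $S=K_0\cup X_0$.
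By Claims \ref{cl:two}(i) and \ref{cl:const}, every $L\in\K$ satisfies $L\setminus K_0\preceq X_0$. This proves (i).

To prove (ii), choose a half $Y$ of $K_0$ with $T\cap K_0\preceq Y$.
By Claim \ref{cl:const} the set $L=X_0\cup Y$ belongs to $\K$. Since $T\preceq L$, the set $L\setminus T$ is a half of $L$.
By (c) there is $L'\in\K$ with $L\cap L'\approx L\setminus T$.
Then $|L'\cap T|=o(t)$, and $L'\preceq S$ by (i).
Comparing sizes, we get $L'\approx S\setminus T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stab}]
If the statement fails for some $\varepsilon$, then there is a sequence of counterexamples $\G$ with $k\to\infty$ and $k\le2t+o(t)$, where $t=\tau(\G)-1$.
The intersection of two members is a transversal, so it has more than $t$ points.
For any $t$ points of a member $G$ there is a member avoiding them, whence $k\ge2t+1$.

Let $\K$ be the class of sets $K$ such that $K\approx G$ for some member $G$. Properties (a) and (b) are clear.
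If $Y$ is a half of $K\in\K$, then some member $L$ avoids all but $o(t)$ points of $K\setminus Y$, and (b) gives $K\cap L\approx Y$.
Thus $\K$ is closed.
Let $S$ be given by Lemma \ref{lem:main}. Part (i), applied to the member $G$ maximizing $|G\setminus S|$, contradicts the choice of the families.
\end{proof}

\section{The proof of Theorem \ref{th:main}}
\label{sec:3}

Suppose that the theorem is false.
Then there is a sequence of local stars $\F$ with $r\to\infty$ such that $t=\tau(\F)-1$ satisfies $r\le5t+o(t)$.
Throughout this section, members are members of $\F$.
Any two of them have more than $t$ common points, and every set of at most $t$ points is avoided by some member.

Call two members $A,B$ \emph{tight} if $|A\cap B|=t+o(t)$.
Lemma \ref{lem:greedy} with $s=t$ shows that a tight pair exists and that $\eta:=r+2-5t$ is positive. Note that $\eta=o(t)$.

\begin{claim}
\label{cl:tight}
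If $A,B$ are tight and a member $C$ satisfies $|A\cap B\cap C|=o(t)$, then $C$ is tight with both $A$ and $B$.
\end{claim}

\begin{proof}
Choose a $t$-subset of $A\cap B$ containing $A\cap B\cap C$, and a member $D$ disjoint from it.
Then $A\cap B\cap C\cap D=\emptyset$ and $|A\cap B\cap D|=o(t)$.
In particular, $|D\cap(A\cup B)|\ge2t-o(t)$.
By \eqref{eq:four} we get $|C\cap(A\cup B)|\le2t+o(t)$, and so $|C\cap A|+|C\cap B|\le2t+o(t)$.
Both summands exceed $t$.
\end{proof}

The members themselves are too large for Lemma \ref{lem:main}.
We replace them by smaller sets, in the spirit of the $\Delta$-system method \cite{DEF, F}, with averaging in place of exact sunflowers.
Write $\one_X$ for the characteristic vector of $X$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the standard scalar product and norm.
An \emph{average} is a vector
$$
f=\frac1N\left(\one_{D_1}+\dots+\one_{D_N}\right),\qquad D_1,\dots,D_N\in\F,
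$$
where $N\ge1$ may depend on $n$.
Any two averages $f,f'$ satisfy
\begin{equation}
\label{eq:avg}
\langle f,f'\rangle>t\quad\text{ and }\quad\|f\|^2\le r=O(t).
\end{equation}
A set $K$ of size $2t+o(t)$ is called a \emph{kernel} if $\|f-\one_K\|^2=o(t)$ for some average $f$.

\begin{claim}
\label{cl:kernel}
Let $K$ be a kernel.
\begin{itemize}
\itemsep=-1pt
\item[{\rm (i)}] $|K\cap L|\ge t-o(t)$ whenever $L$ is a member or a kernel.
\item[{\rm (ii)}] For every set $U$ there is a member $A$ with $A\cap(K\cup U)\approx K$.
\end{itemize}
\end{claim}

\begin{proof}
Let $f$ and $f'$ be averages with $\|f-\one_K\|^2=o(t)$ and $\|f'-\one_L\|^2=o(t)$. If $L$ is a member, we take $f'=\one_L$.
By the Cauchy--Schwarz inequality, $|K\cap L|=\langle f,f'\rangle+o(t)$, and (i) follows from \eqref{eq:avg}.

Let $D_1,\dots,D_N$ be the members defining $f$. The mean value of $|(D_a\sd K)\cap(K\cup U)|$ is
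$$
\sum_{v\in K\cup U}|f(v)-\one_K(v)|\le|K\cup U|^{1/2}\,\|f-\one_K\|=o(t).
$$
Hence one of the $D_a$ can serve as $A$.
\end{proof}

The next claim is the source of kernels.

\begin{claim}
\label{cl:source}
If three members $A_1,A_2,A_3$ are pairwise tight, then $A_1\sd A_2$ contains a kernel.
\end{claim}

\begin{proof}
First consider any tight pair $A,B$.
Put $s=|A\cap B|-t$ and $N=\lfloor t/s\rfloor$. Then $1\le s=o(t)$ and $N\to\infty$.
Choose pairwise disjoint $s$-subsets $R_1,\dots,R_N$ of $A\cap B$.
For each $a$ let $D_a$ be a member disjoint from the $t$-set $(A\cap B)\setminus R_a$.
Since $|D_a\cap A\cap B|\le s$, we have
$$
|D_a\cap(A\cup B)|\ge2t-s\quad\text{ and }\quad|D_a\cap(A\sd B)|\ge2t-2s .
$$
For $a\ne b$ the members $A,B,D_a,D_b$ have no common element. Thus \eqref{eq:four} gives
$$
|D_a\cap(A\cup B)|\le2t+\eta\quad\text{ and }\quad|(D_a\cap D_b)\setminus(A\cup B)|\le\eta+s .
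$$
Let $f$ be the average of $D_1,\dots,D_N$, and let $g$ be equal to $f$ on $A\sd B$ and to $0$ elsewhere.
The sum of $f(v)^2$ over $v\in A\cap B$ is at most $s$.
The sum over $v\notin A\cup B$ equals
$$
\frac1{N^2}\sum_{a,b}|(D_a\cap D_b)\setminus(A\cup B)|\le\eta+s+\frac rN .
$$
Consequently,
\begin{equation}
\label{eq:g}
\|f-g\|^2=o(t)\quad\text{ and }\quad\sum_vg(v)=2t+o(t).
\end{equation}

Apply this construction to the pairs $(A_2,A_3)$, $(A_1,A_3)$ and $(A_1,A_2)$. We obtain averages $f_1,f_2,f_3$ and vectors $g_1,g_2,g_3$, respectively.
By \eqref{eq:avg}, \eqref{eq:g} and the Cauchy--Schwarz inequality, $\langle g_i,g_j\rangle\ge t-o(t)$.
Therefore the function
$$
\varphi=g_1+g_2+g_3-2(g_1g_2+g_1g_3+g_2g_3)
$$
satisfies $\sum_v\varphi(v)\le o(t)$.

No point lies in all three of the symmetric differences, so at every point $v$ one of the three values $g_i(v)$ is zero.
If $x,y\in[0,1]$ are the other two values, then
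$$
\varphi(v)=x(1-y)+(1-x)y .
$$
This is a convex combination of $x$ and $1-x$, and also of $y$ and $1-y$.
Hence $\varphi(v)\ge\min\{g_i(v),1-g_i(v)\}$ for each $i=1,2,3$.

Put $K=\{v\colon g_3(v)\ge1/2\}$, a subset of $A_1\sd A_2$. Then
$$
\sum_v|g_3(v)-\one_K(v)|\le\sum_v\varphi(v)=o(t).
$$
Together with \eqref{eq:g} this gives $|K|=2t+o(t)$ and $\|f_3-\one_K\|^2=o(t)$.
\end{proof}

\begin{claim}
\label{cl:closed}
The kernels form a closed class.
\end{claim}

\begin{proof}
Take a tight pair $A,B$ and a member $C$ avoiding $t$ points of $A\cap B$.
By Claims \ref{cl:tight} and \ref{cl:source}, a kernel exists.
Property (a) is immediate from the definition, and (b) is contained in Claim \ref{cl:kernel}(i).

To verify (c), let $Y$ be a half of a kernel $K$ and put $Z=K\setminus Y$.
Choose members $B$ and $C$ with $|B\cap Y|=o(t)$ and $|C\cap Z|=o(t)$.
By Claim \ref{cl:kernel}(i), $B\cap K\approx Z$ and $C\cap K\approx Y$.
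Claim \ref{cl:kernel}(ii) with $U=B\cup C$ provides a member $A$ such that
$$
A\cap B\approx Z\quad\text{ and }\quad A\cap C\approx Y .
$$
In particular, $A,B$ are tight and $|A\cap B\cap C|=o(t)$.
By Claim \ref{cl:tight} the members $A,B,C$ are pairwise tight, and by Claim \ref{cl:source} there is a kernel $L\subset A\sd B$.
From $Z\preceq A\cap B$ we get $K\cap L\preceq Y$, and then (b) gives $K\cap L\approx Y$.
\end{proof}

Let $S$ be the set that Lemma \ref{lem:main} provides for the class of kernels.
Let $E$ be a member minimizing $|E\cap S|$.
Choose a $t$-subset $T\subset S$ such that either $T\subset E$ or $E\cap S\subset T$.
Since $S\setminus T$ is a kernel, Claim \ref{cl:kernel}(i) gives $|E\cap(S\setminus T)|\ge t-o(t)$.
This rules out the second alternative, and so
\begin{equation}
\label{eq:trace}
\min_{F\in\F}|F\cap S|\ge2t-o(t).
\end{equation}

Finally, fix a set $W\subset S$ of size $w=\lfloor t/20\rfloor$ and consider
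$$
\F'=\{F\in\F\colon F\cap W=\emptyset\}.
$$
This is a local star with $\tau(\F')>t-w$.
Since $5/0.95<5.3$, Lemma \ref{lem:greedy} applies with $s=t-w$. It yields $A,B\in\F'$ with $3|A\cap B|+2(t-w)\le r+2$.
On the other hand, $A\cap S$ and $B\cap S$ lie in the set $S\setminus W$ of size $3t-w+o(t)$.
By \eqref{eq:trace} we have $|A\cap B|\ge t+w-o(t)$. Hence
$$
r+2\ge3(t+w)+2(t-w)-o(t)=5t+\frac t{20}-o(t),
$$
contradicting $r\le5t+o(t)$. \qed

\section{Concluding remarks}
\label{sec:4}

Theorems \ref{th:EHT} and \ref{th:main} give
$$
\frac3{16}\le\liminf_{r\to\infty}\frac{h(r)}r\le\limsup_{r\to\infty}\frac{h(r)}r<\frac15 .
$$
We do not know whether the limit exists.
The term $t/20$ at the end of the proof should not be read as an estimate of $c$, because the set $S$ was constructed only under the assumption $r\le5t+o(t)$.
Each use of the Cauchy--Schwarz inequality costs a square root in the error term, so a quantitative version of our argument would give a very small constant.
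Deciding whether the families $\A(r,t)$ are asymptotically optimal seems to require a different approach.

\medskip

It would also be interesting to find the right dependence between $\delta$ and $\varepsilon$ in Theorem \ref{th:stab}.
Is there an absolute constant $C$ such that $\delta=\varepsilon/C$ suffices?

\medskip

A related line of research bounds the number of members of the subfamilies, rather than the number of points they span.
Erd\H{o}s, Fon-Der-Flaass, Kostochka and Tuza \cite{EFKT} determined, for $p\le6$, the largest covering number of a family of $r$-sets in which any $p$ members have a transversal of size two.
Larger values of $p$ were studied in \cite{FKW} and \cite{K}.
For $p=7$ the expected answer is $\left(\frac34+o(1)\right)r$, which again comes from a complete hypergraph.
One may ask whether an analogue of Lemma \ref{lem:main} holds in that setting.

\end{document}
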